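# Exact relaxation of the density profile in the fully asymmetric exclusion process with discrete-time dynamics on a semi-infinite chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-time density profile of the fully asymmetric simple-exclusion process (FASEP) is obtained for an initially empty semi-infinite chain, in the maximum-current phase and on its boundary. Ordered sequential, sublattice-parallel and parallel updates are all covered. The steady profile of Brankov and Pesheva [Phys. Rev. E **63**, 036111 (2001)] is the leading term. We prove that it is approached as $t^{-2/3}$ and compute the amplitude at every site. More precisely, up to $O(t^{-4/3+\varepsilon})$ every local average is given by an explicit function of the instantaneous current, whose excess over the maximum steady current is determined by the mean of a Tracy–Widom distribution.

## I. INTRODUCTION

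We study how the FASEP on the sites $i=1,2,\dots$ approaches its steady state. A particle hops to an empty right neighbor with probability $p\in(0,1)$, and an empty first site is filled with probability $\alpha$. The chain is empty at time $t=0$. We denote by $\rho(i,t)$ the density after $t$ steps, by $J(t)$ the probability of an injection at step $t$, and by $\langle f\rangle_t$ the average of a function $f$ of finitely many occupation numbers.

The steady state is well understood. The matrix-product solution [2] was extended to discrete-time updates in [3–5], and the profiles on semi-infinite chains were obtained in [1]. In continuous time, convergence to the half-line steady states goes back to Liggett [6], and their correlations are described in [7,8]. The discrete-time process is equivalent to half-space geometric last-passage percolation, whose stationary laws were constructed in [9] and represented by two interlacing lines in [10]. Recently Das, Sorensen and Yang [11] classified these laws and proved convergence to them; see [12] for a related polymer model. These convergence theorems give no rate.

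On large scales, a $t^{-2/3}$ correction to the growth velocity was predicted by Krug and Meakin [13]. Baik and Rains [14] found the limit law of the integrated current, and further scaling limits are in [15,16]. Such limit theorems do not resolve a single site at a single time. To our knowledge, the relaxation of the local density has not been determined before.

The update is encoded by numbers $s$ and $e_i$. For an ordered update $s=1$, and $e_i=0$ or $1$ according as the bond into site $i$ is updated before or after the bond out of it. Thus $e_i=0$ for the forward order, $e_i=1$ for the backward order, and $e_i$ alternates for the sublattice-parallel update. For the parallel update $s=2$ and $e_i=1$. We keep the parameters $d=\sqrt{1-p}$, $a=d+d^{-1}$, $\xi=(p-\alpha)/(\alpha d)$ and $\alpha_c=1-d$ of [1], and add

$$c=\frac{1-\alpha}{d},\qquad v=\frac{2d}{1-d},\qquad \sigma=\frac{[d(1+d)]^{1/3}}{1-d},\qquad J_*=\frac1{v+s}.\tag{1}$$

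The profile is expressed through

$$I_k(\xi)=\frac2\pi\int_0^\pi\frac{(a+2\cos\theta)^k\sin^2\theta}{1-2\xi\cos\theta+\xi^2}\,d\theta,\tag{2}$$

$$P_i(x)=1-\frac{p}{\alpha dx}-(1+a\xi+\xi^2-\xi x)\sum_{k=0}^{i-2}\frac{I_k(\xi)}{x^{k+2}},\tag{3}$$

$$R_i(J)=[1-(s-1)J]\,P_i\!\left(\frac pd\Big[\frac1J-s+1\Big]\right)+e_iJ.\tag{4}$$

**Main result.** *Let $\alpha_c\le\alpha\le1$. For each of the above updates, every fixed $i$ and $f$, and every $\varepsilon>0$, as $t\to\infty$,*

$$\rho(i,t)=R_i(J(t))+O(t^{-4/3+\varepsilon}),\tag{5}$$

$$\langle f\rangle_t=\mathcal E(f;J(t))+O(t^{-4/3+\varepsilon}),\tag{6}$$

$$J(t)=J_*+\tfrac13\,C_{\rm TW}\,\sigma J_*^{4/3}\,t^{-2/3}+o(t^{-2/3}).\tag{7}$$

*The function $\mathcal E(f;J)$ is analytic at $J_*$ and is given by Eq. (14), or by Eq. (34) if $\alpha=\alpha_c$. The constant $-C_{\rm TW}$ is the mean of the Tracy–Widom law $F_4$ if $\alpha>\alpha_c$, and of $F_1$ if $\alpha=\alpha_c$.*

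In the normalization of [14], $C_{\rm TW}\approx3.262$ and $1.207$, respectively. The explicit amplitude of the density is given in Eqs. (31) and (32).

Throughout, $N=n^{1/3}$ and $L=\ln^2n$, where $n$ is a particle label of order $t$. We fix a small $\varepsilon>0$ and write $O^*(Y)$ for a quantity bounded by $n^{C\varepsilon}Y$ for large $n$, with $C$ independent of $\varepsilon$. *Negligible* means smaller than every power of $1/n$.

## II. TWO-LINE REPRESENTATION

**Passage times.** For $M\ge n\ge1$, let $w(M,n)$ be the number of failed attempts of the $n$th particle to enter site $i=M-n+1$. These delays are independent and geometric, with ratio $d^2$ for $M>n$ and $cd$ for $M=n$. Put

$$G(M,n)=w(M,n)+\max\{G(M-1,n),G(M,n-1)\},$$

with $G=0$ outside $M\ge n\ge 1$. The first attempt occurs $e_{i-1}$ steps after the particle's previous move, or $s-e_i$ steps after its predecessor leaves site $i$, whichever is later. By induction, the particle enters site $i$ at step

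$$T(M,n)=G(M,n)+sn+1-s+e_1+\dots+e_{i-1}.\tag{8}$$

Extend $w$ symmetrically, and let $\lambda(M,n)$ be the Robinson–Schensted–Knuth shape of its $M\times n$ corner, so that $\lambda_1=G$. We use three known facts.

(a) The partitions $\lambda^j=\lambda(n+j,n)$, $0\le j\le m$, interlace, $\lambda^{j}_k\ge\lambda^{j-1}_k\ge\lambda^j_{k+1}$. Their joint law is the Pfaffian Schur process [17], proportional to

$$c^{\lambda^0_1-\lambda^0_2+\lambda^0_3-\cdots}\;d^{|\lambda^m|-|\lambda^0|}\;S_{\lambda^m}(d,\dots,d).\tag{9}$$

Here $S_\lambda$ is the Schur polynomial in $n$ variables. With $\ell_j=\lambda_j^m-j$, the last factor is proportional to $d^{|\lambda^m|}\prod_{i<j\le n}(\ell_i-\ell_j)$.

(b) Fomin's local rule holds [17,18]. If $\lambda,\mu,\nu,\gamma$ are the shapes at $(M,n)$, $(M-1,n)$, $(M,n-1)$, $(M-1,n-1)$, then

$$\lambda_1=\max(\mu_1,\nu_1)+w(M,n),\qquad \lambda_2=\max(\mu_2,\nu_2)+\min(\mu_1,\nu_1)-\gamma_1 .\tag{10}$$

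On the diagonal, $\mu=\nu$.

(c) By [14, Sec. 4.4], $(G(n,n)-vn)/(\sigma N)$ converges in law to $F_4$ for $0\le c<1$, and to $F_1$ for $c=1$.

**Observables.** Fix $m\ge2$. A *path* is an interlacing sequence $\Lambda=(\Lambda^0,\dots,\Lambda^m)$ of integer pairs $\Lambda^j_1\ge\Lambda^j_2$. Its top line is $\pi_j=\Lambda^j_1$, and its weight is

$$W(\Lambda)=c^{\Lambda^0_1-\Lambda^0_2}\,d^{|\Lambda^m|-|\Lambda^0|}.\tag{11}$$

We write $u_1=\Lambda_1^m-1$ and $u_2=\Lambda_2^m-2$ for the end coordinates, $g=\Lambda^m_1-\Lambda^m_2$ for the final gap, and $r=u_1-u_2=g+1$. Let $\mathbb P_n$ be the law of the top two lines in (9), and set

$$\Pi_t(\Lambda)=\sum_{n\ge4}\mathbb P_n(\Lambda+t-sn).\tag{12}$$

Let $f$ depend on the sites $1,\dots,m-1$. Decompose $\langle f\rangle_t$ according to the number $n$ of particles that have entered site $m$, that is, according to the events $T(n+m-1,n)\le t<T(n+m,n+1)$. On such an event, the configuration of these sites is determined by the times $T(M,n')$ with $n<n'\le M\le n+m$. These times are functions of the top line in (9) and of finitely many independent delays. Averaging over the delays gives

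$$\langle f\rangle_t=\sum_\Lambda\varphi_f(\pi)\,\Pi_t(\Lambda)+\text{negligible}.\tag{13}$$

The function $\varphi_f$ does not depend on $t$. It is *localized*: it is bounded and decays exponentially in the distance from $0$ to $[\pi_0,\pi_m]$.

Three observables have simpler representations of the form (13).

| Observable | Event summed over $n$ | Sum of $\varphi$ over translates of $\pi$ |
|---|---|---|
| current, $\varphi_J$ | $T(n,n)=t$ | $1$ |
| constant $1$, $\varphi_{\rm I}$ | $T(n,n)\le t<T(n+1,n+1)$ | $\pi_1-\pi_0+s+(1-\alpha)/\alpha$ |
| density at site $i\le m$ | $T(n+i-1,n)\le t<T(n+i,n)$ | $\pi_i-\pi_{i-1}+e_i$ |

**Continuation of the steady state.** Let $c<1$ and $\chi_g(\zeta)=(z^{g+1}-z^{-g-1})/(z-z^{-1})$, where $\zeta=z+z^{-1}$. Define

$$\mathcal L_\zeta(\varphi)=\sum_\Lambda\varphi\,W(\Lambda)\,\chi_g(\zeta),\qquad \mathcal E_\zeta(f)=\frac{\mathcal L_\zeta(\varphi_f)}{\mathcal L_\zeta(\varphi_{\rm I})}.\tag{14}$$

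The series converge on $[-2,2]$ and are analytic near $\zeta=2$.

To evaluate them, note that in one step the gap is first decreased by the increment of the second line and then increased by that of the first. Its transfer matrix is $K=AB$, where $A_{gg'}=d^{g-g'}$ for $g\ge g'\ge0$ and $B=A^T$. Let $|c\rangle$ be the vector with entries $c^g$, and similarly for $|d\rangle$ and $|0\rangle$. Geometric sums give

$$K\chi=\omega\chi,\qquad \omega=\frac1{1+d^2-d\zeta},\qquad \langle c|\chi\rangle=\frac1{1-c\zeta+c^2},$$

$$AB-BA=-\frac{d^2}p|d\rangle\langle d|,\qquad (B\chi)_g=\omega(\chi_g-d\chi_{g-1}),\qquad |d\rangle=K|0\rangle .$$

In particular $\mathcal L_\zeta(\varphi_J)=Z:=\omega^m\langle c|\chi\rangle$.

The normalized weighted mean of $\pi_i-\pi_{i-1}+1$ is $\Delta_i=\langle c|K^iB|\chi\rangle/(\omega^i\langle c|\chi\rangle)$. The relations above give $KB\chi=\omega B\chi-d^2\omega^2K|0\rangle$. Hence

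$$\Delta_0=\alpha\omega,\qquad \Delta_i=\Delta_{i-1}-d^2(1-c\zeta+c^2)\,\omega^{2-i}Q_i,\qquad Q_i=\langle c|K^i|0\rangle .\tag{15}$$

Clearly $Q_1=1/\alpha$. For $i\ge2$ insert $|0\rangle=\frac2\pi\int_0^\pi\chi(2\cos\theta)\sin^2\theta\,d\theta$ and change the variable to $e^{i\theta'}=(e^{i\theta}-d)/(1-de^{i\theta})$. This yields

$$Q_i=(d/p^2)^{i-2}\,\frac{I_{i-2}(\xi)}{p\alpha^2}.$$

Put $x=p^2\omega/d$. Then

$$d^2(1-c\zeta+c^2)=\alpha(\alpha-p)+\frac{1-\alpha}\omega=\frac{d\alpha^2}{x}(1+a\xi+\xi^2-\xi x),$$

and Eq. (15) becomes $\Delta_i-1=p\omega P_i(x)$. By the table,

$$\mathcal E_\zeta(\text{current})=J_\zeta=\frac1{p\omega+s-1},\qquad \mathcal L_\zeta(\varphi_{\rm I})=\frac Z{J_\zeta},\qquad \mathcal E_\zeta(\text{density at }i)=R_i(J_\zeta).\tag{16}$$

We have $J_{\zeta=2}=J_*$ and $dJ_\zeta/d\zeta=-pd\omega^2J_\zeta^2\ne0$. We may therefore use $J$ as the variable, which defines $\mathcal E(f;J)$.

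## III. ESTIMATES FOR THE TOP LINES

**Shapes.** Let $c<1$. In (9), replace the top two lines by the path that stays at height $\lfloor|\Lambda^m|/2\rfloor$, except that the top line ends at $\lceil|\Lambda^m|/2\rceil$. Interlacing is preserved, and the new weight $W$ is at least $d$. No product $(\ell_1-\ell_j)(\ell_2-\ell_j)$ decreases, and $\ell_1-\ell_2$ is divided by at most $r$. Therefore

$$\mathbb P_n(\Lambda)\le d^{-1}r\,W(\Lambda)\;\mathrm{Prob}\big(G(n,n)=\lfloor|\Lambda^m|/2\rfloor\big).\tag{17}$$

Applying the same replacement also to lines 3 and 4 shows that $\ell_3-\ell_4$ has an exponential tail, uniformly in $n$.

Since $G(n,n)+sn$ increases strictly with $n$, Eq. (17) implies $\Pi_t(\Lambda)\le d^{-1}rW(\Lambda)$. So for localized $\varphi$, the sum (13) can be restricted, with negligible error, to the *window* of paths whose entries are bounded by a fixed multiple of $L$.

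**Position of the edge.** Now let $c\le1$ and $m\ge0$. Put

$$Y_\tau=\sum_{j\ge1}e^{\tau(\ell_j-vn)},\qquad \psi(y)=2\sum_{k\ge1}d^k(\cosh ky-1),$$

$$M_\tau=\frac1{2\pi\tau}\int_{-\pi}^{\pi}e^{n\tau\psi(i\theta)}d\theta,\qquad \vartheta=(N\tau)^{-3/2}.$$

The function $-\psi(i\theta)$ is comparable to $\theta^2$, so $M_\tau$ is comparable to $\min(\vartheta,1/\tau)$. We claim that, for every $k$ and large $n$,

$$\|Y_\tau-M_\tau\|_{L^k}\le C_k\,\vartheta^{1/2},\qquad 0<\tau\le1/N.\tag{18}$$

We use the difference-operator method of [19]. Replace the arguments of the Schur polynomial in (9) by $x_1,\dots,x_n$. By the Littlewood and Pieri identities [20], the total weight is

$$\Xi=\prod_{i<j}(1-x_ix_j)^{-1}\prod_i\Phi(x_i),\qquad \Phi(z)=(1-cz)^{-1}(1-dz)^{-m}.$$

Let $q=e^\tau$, and let $T_{q,i}$ multiply $x_i$ by $q$. The operator

$$\hat D=\frac1{q-1}+\sum_i\prod_{j\ne i}\frac{qx_i-x_j}{x_i-x_j}\,T_{q,i}$$

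multiplies $S_{\lambda^m}$ by $q^{(v+1)n}Y_\tau$. Taking residues at $z=0,x_1,\dots,x_n$ shows that

$$\hat D\,\Xi=\Xi\oint\frac{H(z)\,dz}{2\pi i(q-1)z}\prod_i\frac{(qz-x_i)(1-zx_i)}{(z-x_i)(1-qzx_i)},\qquad H(z)=\frac{(1-qz^2)\Phi(qz)}{(1-z^2)\Phi(z)}.$$

The integrand again has the form of $\Xi$, with a modified $\Phi$. Iterating and setting $x_i=d$ gives

$$\mathbb E\,Y_\tau^k=\oint\!\cdots\!\oint\prod_{j<l}\mathcal C(z_j,z_l)\prod_{j=1}^k\frac{H(z_j)\,e^{n\int_0^\tau\psi(\ln z_j+y)dy}\,dz_j}{2\pi i(q-1)z_j},$$

where $|z_j|=q^{-2j}$ and

$$\mathcal C(z,z')=\Big[1+\frac{(q-1)^2zz'}{(z-qz')(qz-z')}\Big]\Big[1+\frac{(q-1)^2zz'}{(1-zz')(1-q^2zz')}\Big].$$

On these circles, with $\theta=\arg z$, the following bounds hold:

- The exponent equals $n\tau\psi(i\theta)+O(n\tau^2|\theta|+n\tau^3)$, and $n\tau^3\le1$.
- $H=1+O(\tau/(\tau+|\sin\theta|))$.
- $\mathcal C-1$ is bounded, and its absolute integral over either angle is $O(\tau)$.

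Take $k=1$ and use $\tau/(\tau+|\sin\theta|)\le(\tau/|\sin\theta|)^{1/2}$. This gives $\mathbb EY_\tau=M_\tau+O(\vartheta^{1/2})$.

Next expand $\prod[1+(\mathcal C-1)]$ as a sum over graphs. In the $k$th central moment only graphs without isolated vertices remain. Integrating along a spanning tree, each edge cancels one factor $1/(q-1)$, so each connected component contributes $O(\vartheta)$. There are at most $k/2$ components, and $\vartheta\ge1$. This proves (18).

Two consequences are needed. The first is

$$\mathrm{Prob}(\ell_1>vn+yN)\le Ce^{-y},\qquad \mathrm{Prob}(\ell_3<vn-yN)\le C_ky^{-k}\qquad(y\ge1).\tag{19}$$

The upper tail is Markov's inequality for $Y_{1/N}$. For the lower tail, let $Y'_\tau$ be $Y_\tau$ without its first two terms. Each of these is at most $1+Y_{1/N}$, so $Y'_\tau$ also satisfies (18). Fix $K_0$ with $e^{-K_0}M_\tau\le M_{2\tau}/2$ for all $\tau$, and take $\tau=K_0/(yN)$ with $y\ge2K_0$. We may assume $yN\le vn+3$, so that $M_{2\tau}$ is of order $y^{3/2}$. The event in question implies $Y'_{2\tau}\le e^{-K_0}Y'_\tau$. This requires a deviation of order $y^{3/2}$ at $\tau$ or $2\tau$, while the bound in (18) is of order $y^{3/4}$. Markov's inequality finishes the proof.

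The second consequence is that, with $X_0=vn+2NL$ and outside a negligible event,

$$\sum_{j=3}^n\frac1{X_0-\ell_j}=\ln\frac1d+O^*(N^{-1}),\qquad \sum_{j=3}^n\frac1{(X_0-\ell_j)^2}=O^*(N^{-2}).\tag{20}$$

Indeed, write both sums as Laplace integrals of $\sum_{j=3}^ne^{\tau(\ell_j-vn)}$. When $\ell_1\le vn+NL$, the range $\tau>1/N$ is negligible. For $\tau\le1/N$ the sum equals $\tilde M_\tau+O(\vartheta^{1/2})$ in every $L^k$, where

$$\tilde M_\tau=M_\tau-\tau^{-1}e^{-(v+1)n\tau},\qquad 0\le\tilde M_\tau\le C\vartheta .$$

The second bound in (20) follows at once. For the first, the error $\vartheta^{1/2}$ integrates to $O(1/N)$. Removing the factor $e^{-2NL\tau}$ and the cutoff from the integral of $\tilde M_\tau$ costs $O(L^{1/2}/N)$. Finally, Frullani's formula gives

$$\int_0^\infty\tilde M_\tau\,d\tau=\frac1{2\pi}\int_{-\pi}^\pi\ln\frac{|1-de^{i\theta}|^2}{d\,|1-e^{i\theta}|^2}\,d\theta=\ln\frac1d .$$

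**The top two lines near a given point.** Let $c<1$. We show that for each integer $X$ there is an antisymmetric polynomial $\Psi_{n,X}$ of degree at most four such that, uniformly in the window,

$$\mathbb P_n(\Lambda+X)=W(\Lambda)\,\Psi_{n,X}(u_1,u_2)+O^*(N^{-5}).\tag{21}$$

Its coefficients of degree $k$ are $O^*(N^{-k})$.

Call $(n,X)$ *active* if $-2n^\varepsilon N\le X-vn\le3NL/2$. Otherwise the left side of (21) is negligible by (19), and we put $\Psi_{n,X}=0$.

Condition on the lines $3,4,\dots$. By (9), an allowed top pair has conditional probability

$$\frac{W\,(\ell_1-\ell_2)\,U(\ell_1)U(\ell_2)}{\mathcal Z},\qquad U(y)=d^y\prod_{j=3}^n(y-\ell_j),$$

where $\mathcal Z$ is the normalization. Discarding a negligible event, assume (20), $-n^\varepsilon N\le\ell_3-vn\le NL$, and $\ell_3-\ell_4\le n^\varepsilon$.

For $\ell_3+1\le y\le X_0$, put $D_y=y-\ell_3$. Since $(X_0-\ell_j)/(y-\ell_j)\le(X_0-\ell_3)/D_y$, Eq. (20) gives

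$$(\ln U)'(y)=O^*(D_y^{-1}),\qquad \sum_{j=3}^n(y-\ell_j)^{-2}=O^*(D_y^{-2}).\tag{22}$$

The logarithmic derivative of $U(y)/[(y-\ell_3)(y-\ell_4)]$ is decreasing, and at $X_0$ it is $O^*(1/N)$. Hence, for $0\le h\le h_0=Nn^{-C\varepsilon}$ and $y+h\le X_0$,

$$U(y+h)\ge e^{-1}\Big(1+\frac h{y-\ell_3}\Big)\Big(1+\frac h{y-\ell_4}\Big)U(y).\tag{23}$$

Keep in $\mathcal Z$ only the constant paths with $(\ell_1,\ell_2)=(y+h+1,y+h)$, $0\le h\le h_0-1$. For integer $y\le X+O(L)$ this gives

$$U(y)^2/\mathcal Z=O^*(D_y^4N^{-5}).\tag{24}$$

Put $D=X-\ell_3$ and distinguish two cases, with a suitably large constant $C'$.

If $D\le n^{C'\varepsilon}$, Eq. (24) shows that every path in the window has conditional probability $O^*(N^{-5})$.

If $D>n^{C'\varepsilon}$, every path in the window is allowed. The inequality $|(1+z)e^{-z}|\le e^{|z|^2/2}$ and Eq. (22) give $|U(X+z)|\le CU(X)$ on a complex disc of radius $Dn^{-C\varepsilon}$. By Cauchy's estimates, derivatives of order $k\le4$ in the window are $O^*(D^{-k})U(X)$. Replace $U(X+u_1)U(X+u_2)/\mathcal Z$ by its cubic Taylor polynomial. By (24), the error is $O^*(N^{-5})$, and the coefficients of degree $k$ are $O^*(D^{4-k}N^{-5})=O^*(N^{-k-1})$.

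Multiplying this polynomial by $u_1-u_2$ and averaging over the lower lines proves (21).

## IV. LOCAL DENSITY IN THE MAXIMUM-CURRENT PHASE

In this phase $\alpha>\alpha_c$, that is, $c<1$. For given $t$, only $O^*(N)$ of the pairs $(n,t-sn)$ are active. The others contribute negligibly by (19), and for small $n$ by the monotonicity of $G$. Summing (21) gives, in the window,

$$\Pi_t(\Lambda)=W(\Lambda)\Psi_t(u_1,u_2)+O^*(N^{-4}),\qquad \Psi_t=\sum_n\Psi_{n,t-sn}.\tag{25}$$

**Form of $\Psi_t$.** We compare consecutive rows, using the local moves of [10]. Give a sequence of pairs along a down-right lattice path the weight

$$c^{\text{gap on the diagonal}}\prod_{\text{steps}}d^{|\text{change of size}|}.$$

In Eq. (10) put $w'=\min(\mu_2,\nu_2)-\gamma_2$. Then $(\gamma,w)\leftrightarrow(\lambda,w')$ is a bijection, and $|\lambda|+|\gamma|=|\mu|+|\nu|+w-w'$. On the diagonal, also $\lambda_1-\lambda_2=\gamma_1-\gamma_2+w-w'$. So the old weight times the probability of $w$ equals the new weight times the same geometric probability of $w'$. Summing over $w'$ shows that each move preserves these weights.

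Apply the moves successively at $(n+1,n+1),\dots,(n+m,n+1)$. This defines a translation-invariant transition kernel from paths $\Lambda$ on row $n$ to paths $\Lambda'$ with $m-1$ steps on row $n+1$. It maps $W\Psi$ to $W\mathcal B_-\Psi$. On the other hand, summing $W\Psi$ over its last step gives $W\mathcal B_+\Psi$. Here

$$\mathcal B_\pm\Psi(u_1,u_2)=\sum_{k,l\ge0}d^{k+l}\,\Psi(u_1\pm k,u_2\pm l),$$

because the terms that violate interlacing cancel by antisymmetry.

For fixed $\Lambda'$ the kernel is a localized function of $\Lambda$, since the end of the top line moves up by at most a sum of $m$ delays. By (12), the kernel maps $\Pi_t$ to the marginal of $\Pi_t$ evaluated at $\Lambda'+s$, up to a negligible term. Thus, at every fixed point with $u_1>u_2$, and hence coefficientwise,

$$\big[e^{s(\partial_1+\partial_2)}\mathcal B_+-\mathcal B_-\big]\Psi_t=O^*(N^{-4}).$$

On polynomials, $\mathcal B_\pm=(1-de^{\pm\partial_1})^{-1}(1-de^{\pm\partial_2})^{-1}$. The bracket is therefore a power series that vanishes for $\partial_2=-\partial_1$. It equals $\partial_1+\partial_2$ times a series with constant term $(v+s)/(1-d)^2\ne0$. That series is invertible on polynomials of bounded degree, so $(\partial_1+\partial_2)\Psi_t=O^*(N^{-4})$. Consequently

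$$\Psi_t=\kappa_0(t)\,r-\kappa(t)\,r^3+O^*(N^{-4}),\qquad \kappa(t)=\sum_n\kappa_{n,t-sn},\tag{26}$$

where $-\kappa_{n,X}=O^*(N^{-3})$ is the coefficient of $r^3$ in $\Psi_{n,X}(r/2,-r/2)$. Since $\Pi_{t+1}(\Lambda)=\Pi_t(\Lambda+1)$, we obtain

$$\kappa(t)=O^*(N^{-2}),\qquad \kappa(t+1)-\kappa(t)=O^*(N^{-4}).\tag{27}$$

**Local averages.** Let a prime denote $d/d\zeta$, with all quantities evaluated at $\zeta=2$. Then $\chi_g=r$ and $6\chi_g'=r^3-r$. Equations (13), (25) and (26) give

$$\langle f\rangle_t=(\kappa_0-\kappa)\,\mathcal L(\varphi_f)-6\kappa\,\mathcal L'(\varphi_f)+O^*(N^{-4}).$$

The case $f=1$ eliminates $\kappa_0$:

$$\langle f\rangle_t=\mathcal E(f)-\frac{6Z}{J_*}\,\kappa(t)\,\mathcal E'(f)+O^*(N^{-4}).\tag{28}$$

For the current, this reads

$$J(t)-J_*=6Zpd\omega^2\,J_*\,\kappa(t)+O^*(N^{-4}).\tag{29}$$

Now eliminate $\kappa(t)$ between (28) and (29). Since $(J(t)-J_*)^2=O^*(N^{-4})$, we obtain (6). By (16), this contains (5).

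**The current.** First let $s=1$. By (8), $\sum_{t'\le t}J(t')=\sum_n\mathrm{Prob}(G(n,n)+n\le t)$. Put $n=J_*t+y(J_*t)^{1/3}$. Fact (c) and dominated convergence, justified by (19) with $m=0$, give

$$\sum_{t'\le t}\big(J(t')-J_*\big)=C_{\rm TW}\,\sigma J_*^{4/3}t^{1/3}\,(1+o(1)).$$

The current is the same for all ordered updates, so consider the forward one. Each elementary operation either fills the first site or sorts two adjacent occupation numbers. These operations preserve the sitewise order, and the empty configuration is minimal. Hence $\rho(1,t)$ is nondecreasing, and $J(t+1)=\alpha[1-\rho(1,t)]$ is nonincreasing. The monotone density theorem now yields (7).

This monotonicity argument is not available for the parallel update, so we use (27) instead. Let $h=\lfloor n_0^{1/2}\rfloor$, and sum $\kappa(t)$ over $n_0/J_*\le t\le(n_0+h)/J_*$. By (27), the sum equals $(h/J_*)\,\kappa(\lfloor n_0/J_*\rfloor)+O^*(N^{-1})$.

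By (26), it also equals the sum of $\kappa_{n,X}$ over all $X$ and $n_0\le n\le n_0+h$, apart from $O^*(N^2)$ active boundary terms of size $O^*(N^{-3})$. Therefore

$$\frac{\kappa(\lfloor n_0/J_*\rfloor)}{J_*}=\frac1h\sum_{n=n_0}^{n_0+h}\sum_X\kappa_{n,X}+O^*(N^{-5/2}).\tag{30}$$

The right side does not depend on the update, and neither does the factor $6Zpd\omega^2$ in (29). Thus $[J(t)-J_*]/J_*^2$ at $t=\lfloor n_0/J_*\rfloor$ is the same for $s=1$ and $s=2$, up to $o(n_0^{-2/3})$. Its value for $s=1$ is $\frac13C_{\rm TW}\sigma n_0^{-2/3}(1+o(1))$. Together with (27), this proves (7) for the parallel update.

**The profile.** For the forward update, Eqs. (5) and (7) give

$$\rho^{\rightarrow}(i,t)=P_i(a+2)-\frac{C_{\rm TW}\,d^{1/3}}{3(1-d)^{2/3}}\;A_i\;t^{-2/3}+o(t^{-2/3}),\tag{31}$$

where $A_i$ is the value of $x\,dP_i/dx$ at $x=a+2$:

$$A_i=\frac{1-d}{\alpha(1+d)}+\sum_{k=0}^{i-2}\big[(k+2)(1-\xi)^2+\xi(a+2)\big]\frac{I_k(\xi)}{(a+2)^{k+2}}.\tag{32}$$

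The bracket equals $(k+1)(1-\xi)^2+(\xi+d)(\xi+d^{-1})$, and $\xi\ge-d$. So $A_i$ is positive and increases with $i$. The amplitudes for the other updates follow from (4).

The leading term in (31) is the steady profile, Eq. (21) of [1]. Indeed, both expressions equal $d/(1+d)+(1-\xi)/(a+2)$ at $i=1$, and both decrease by $(1-\xi)^2I_{i-1}(\xi)/(a+2)^{i+1}$ from site $i$ to site $i+1$.

## V. LOCAL DENSITY ON THE BOUNDARY OF THE PHASE

Let $\alpha=\alpha_c$, so that $c=\xi=1$. Equations (19), (20), (22) and (23) remain valid. However, the top two lines are no longer bound together, and (21) must be modified.

Replacing the top two lines by their final values gives $\mathbb P_n(\Lambda)\le W(\Lambda)\,\mathbb P_n(\text{constant path }\Lambda^m)$. So their increments still have exponential tails. The top-line marginal obeys $\Pi_t(\pi)\le Cd^{|\pi|}$, where $|\pi|=\pi_m-\pi_0$.

**Local form of the weights.** Let $\ell_3<y\le y'\le X+O(L)$. Keep in $\mathcal Z$ the constant paths with $\ell_2-y\in[h_0/4,h_0/2]$ and $\ell_1-y'\in[3h_0/4,h_0]$. Using only the first bracket in (23), we find in place of (24)

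$$U(y)U(y')/\mathcal Z=O^*(D_yD_{y'}N^{-5}).$$

A first-order Taylor expansion now proves (21) with $\Psi_{n,X}$ of degree at most two. We denote its coefficient of $r$ by $\kappa_{n,X}$. It is again $O^*(N^{-3})$.

We also need the paths whose top line lies in $[-L,L]$ and which have $u_2<-2L$. For these the two lines do not constrain each other. The conditional probability of the top line $X+\pi$, jointly with this event, is

$$d^{|\pi|}\sum_{\ell_3<y<X-2L}\beta_y\,(X+u_1-y)\,U(X+u_1)\,U(y)/\mathcal Z .$$

Here $\beta_y\le(1-d)^{-m}$ is the total weight of the second lines ending at $\ell_2=y$, and it does not depend on $\pi$.

For $D\le n^{C'\varepsilon}$ the whole sum is $O^*(N^{-5})$. Otherwise it has at most $D$ terms, each with fourth derivative $O^*(D^{-3}\cdot D^2N^{-5})$ in $u_1$. So this contribution is $d^{|\pi|}$ times a cubic polynomial in $\pi_m$, up to $O^*(N^{-5})$.

**Local averages.** By (10), the end of the second line moves up by at most $|\pi|$ from one row to the next. The comparison of rows in Sec. IV is therefore still confined to the window. It gives $\Psi_t=\kappa(t)r+O^*(N^{-4})$, with $\kappa(t)=\sum_n\kappa_{n,t-sn}$ satisfying (27).

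Let $d^{|\pi|}W_g(\pi)$ be the total weight of the paths with top line $\pi$ and final gap $g$. For $g\ge|\pi|$ we have $W_g(\pi)=(1-d)^{-m}$. Sum $W\Psi_t$ over the second lines with $u_2\ge-2L$, and add the contribution of $u_2<-2L$. The result is

$$\Pi_t(\pi)=d^{|\pi|}\big[\Theta_t(\pi_m)+\kappa(t)\,b(\pi)\big]+O^*(N^{-4}),\tag{33}$$

where $\Theta_t$ is a cubic polynomial and

$$b(\pi)=\sum_g(g+1)\big[W_g(\pi)-(1-d)^{-m}\big].$$

The function $b$ is translation invariant. Apply (13) to $f=1$ at the times $t+j$, $j=0,\dots,3$. The contribution of $b$ does not depend on $j$. The contribution of $\Theta_t$ is a polynomial in $j$, obtained from $\Theta_t$ by an invertible triangular map. Hence $\Theta_t$ is constant up to $O^*(N^{-4})$.

Define

$$\mathcal E(f)=\frac{\sum_\pi\varphi_f\,d^{|\pi|}}{\sum_\pi\varphi_{\rm I}\,d^{|\pi|}},\qquad V_g=\sum_\pi\big[\varphi_f-\mathcal E(f)\varphi_{\rm I}\big]\,d^{|\pi|}\,W_g(\pi).$$

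The sequence $V_g$ decays exponentially, and (33) gives

$$\langle f\rangle_t=\mathcal E(f)+\kappa(t)\sum_g(g+1)V_g+O^*(N^{-4}).$$

To identify the coefficient, let $c\uparrow1$ in (14) at fixed $\zeta\in(-2,2)$. The total weight of $\varphi_f-\mathcal E(f)\varphi_{\rm I}$ at final gap $g$ is a constant times $c^g$, plus a remainder that decays exponentially, uniformly for $c$ near $1$. The constant tends to zero by the choice of $\mathcal E(f)$, and $\sum_gc^g\chi_g$ stays bounded. So the limit is

$$\mathcal E_\zeta(f)=\mathcal E(f)+(2-\zeta)\,\omega^{-m}J_\zeta\sum_gV_g\,\chi_g(\zeta).\tag{34}$$

This function is analytic near $\zeta=2$. By continuity, its values for the current and the density are those in (16), with $\xi=1$.

Differentiating (34) shows that (28) and (29) hold with $6Z$ replaced by $\omega^m$. The rest of Sec. IV applies unchanged, with $F_1$ in place of $F_4$. This completes the proof of (5)–(7), and of (31), at $\alpha=\alpha_c$.

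## VI. DISCUSSION

We have obtained the leading time dependence of the density, and of all local correlations, near the open end of the chain. The following features hold for all the updates considered.

(i) On any fixed set of sites $1,\dots,m$, the distance to the steady state in total variation is asymptotic to a positive multiple of $t^{-2/3}$. The upper bound and the existence of the limit follow from (6) and (7). The limit is positive because $R_1'(J_*)\neq0$.

(ii) Up to $O(t^{-4/3+\varepsilon})$, the local state is determined by the single number $J(t)$. For $J<J_*$, the function $R_i(J)$ is the high-density steady profile of [1], written in terms of its current. The transient realizes its continuation to $J>J_*$, a range that no steady state of the semi-infinite chain attains.

(iii) The amplitude grows with the distance from the end. The asymptotic forms of $I_k$ in [1] give $A_i\sim\sqrt{i/[\pi(a+2)]}$ for $\alpha>\alpha_c$, independently of $\alpha$. The steady profile exceeds its bulk value by a term of order $i^{-1/2}$, so the two terms become comparable at $i$ of order $t^{2/3}$.

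(iv) At $\alpha=\alpha_c$ the steady profile is flat, but the relaxation is still algebraic. There $A_i\sim2\sqrt{i/[\pi(a+2)]}$, and $C_{\rm TW}$ changes discontinuously to its $F_1$ value.

(v) Exchanging particles and holes gives the same results for an initially full chain with a right-hand end and removal probability $\beta\ge1-d$.

Our estimates are for fixed $i$ and the empty initial state. We have not treated the crossover region $i\sim t^{2/3}$, other initial states, or the low-density phase, and we have no rate for the remainder in (7).
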